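\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mo}{\operatorname{Mor}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spe}{\operatorname{Sp}_{\mathrm{ess}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Conjugate points and pulse instability in gradient systems:\\ A min--max approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Cox, Jones, Latushkin, McQuighan and Sukhtayev showed that conjugate points count the unstable eigenvalues of an asymptotically constant state of a gradient reaction--diffusion system. They deduced that a pulse which is unique up to translation, or merely even, is unstable. We give short, independent proofs of both theorems. The count follows from the intermediate value theorem, applied to min--max values on half-lines. The instability follows from one explicit test function. Neither proof uses the Maslov index, exponential dichotomies or the Evans function.
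\end{abstract}

\section{Introduction}\label{s:intro}

Let $\varphi$ be a steady state of the gradient reaction--diffusion system
\begin{equation}\label{RD}
u_t=Du_{xx}+\nabla F(u),\qquad u\in\R^n,\quad x\in\R,
\end{equation}
where $F\in C^2(\R^n;\R)$ and $D$ is a constant, symmetric, positive definite matrix. We call $\varphi$ \emph{unstable} if the linearization $D\partial_x^2+\nabla^2F(\varphi)$ has spectrum in $(0,\infty)$. For $n=1$ every pulse is unstable, by Sturm's oscillation theorem applied to $\varphi'$.

Beck, Cox, Jones, Latushkin, McQuighan and Sukhtayev \cite{BCJLMS} found the analogue for systems. They proved that the number of unstable eigenvalues is the number of conjugate points \cite[Theorems 3.1 and 4.1]{BCJLMS}. From this they obtained their main result, the instability of a pulse that is unique up to translation \cite[Theorem 5.5]{BCJLMS}. Their argument builds a family of Lagrangian planes from exponential dichotomies and uses homotopy invariance of the Maslov index on a half-line. It then reaches the whole line through the Evans function and Rouch\'e's theorem.

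The count has since been used in computer-assisted stability proofs \cite{BJ}, and extended to wider classes of operators by Howard \cite{How}, Yang and Xing \cite{YX}, and Ou and Zhang \cite{OZ}. These extensions are also symplectic. In \cite{YX,OZ} the Evans function is replaced by an earlier index theorem for heteroclinic orbits, the H\"ormander and triple indices, and a perturbation that removes the kernel of the operator.

Here we prove the theorems of \cite{BCJLMS} directly from the quadratic form. The only spectral theory we use is the spectral theorem, the min--max principle and Weyl's theorem on the essential spectrum.

Two classical ideas are involved. The first is to follow the Dirichlet eigenvalues of a growing domain, using unique continuation to show that they do not pause at zero. This is the approach of Smale \cite{Sm} and Uhlenbeck \cite{Uh} to the Morse index theorem; see also \cite[\S15]{Mi}, and \cite{RK} for the matrix oscillation theorem with a regular initial endpoint. The second is that cutting the corner of a broken solution lowers the quadratic form. This underlies Jacobi's necessary condition in the calculus of variations, and reflection is used in a related way in Lopes' work on the symmetry of minimizers \cite{Lo}.

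Our contribution is to show that, in the setting of \cite{BCJLMS}, these ideas remove the need for any asymptotic analysis. All half-lines $(-\infty,s]$ are translates of one another, so continuity of the eigenvalues in $s$ is a one-line estimate. The whole line is the case $s=\infty$ of the same argument, whether or not the operator has a kernel. The instability theorem does not need the count at all.

\medskip
\noindent{\bf Notation:} The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$, the $L^2$ norm is $\|\cdot\|$, and $\|V\|_\infty$ is the supremum over $x$ of the operator norm of $V(x)$. Lebesgue and Sobolev spaces consist of $\R^n$-valued functions. We write $\Sp$ and $\Spe$ for the spectrum and the essential spectrum. The Morse index $\mo(T)$ is the number of negative eigenvalues of $T$, with multiplicity.

\subsection{Outline of the results and plan of the paper}

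We study the operator
\[
Hu=-Du''+V(x)u,\qquad \dom(H)=H^2(\R),
\]
under the following assumptions, which are in force in Sections \ref{s:form}--\ref{s:maslov}.

\begin{hypothesis}\label{h:V}
\leavevmode
\begin{itemize}
\item[(H1)] $V$ is a continuous function from $\R$ to the real symmetric $n\times n$ matrices.
\item[(H2)] $V(x)$ has positive definite limits $V_\pm$ as $x\to\pm\infty$.
\end{itemize}
\end{hypothesis}

In \cite{BCJLMS} it is also assumed that $D$ is diagonal and that $V-V_\pm$ is integrable near $\pm\infty$. As in \cite{YX,OZ}, we need neither condition. Hypothesis \ref{h:V} implies that $V$ is bounded and uniformly continuous, and that there are $c,R>0$ with
\begin{equation}\label{cR}
V(x)\ge cI\qquad\text{for }|x|\ge R.
\end{equation}

For $s\in\R$, let $H_s$ be given by the same differential expression on $\{u\in H^2(-\infty,s):u(s)=0\}$, and put $H_\infty=H$. For $\lambda\le0$, let $Y_\lambda$ be the space of solutions of
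\begin{equation}\label{ode}
-Du''+V(x)u=\lambda u,\qquad x\in\R,
\end{equation}
such that $(u,u')\to0$ as $x\to-\infty$. Following \cite{BCJLMS}, we call $s\in\R$ a \emph{conjugate point} if its \emph{multiplicity}
\[
m(s)=\dim\{u\in Y_0:u(s)=0\}
\]
is positive.

Section \ref{s:form} introduces the min--max values of $H_s$. In Section \ref{s:count} we count their zeros in two ways and obtain
\[
\mo(H_L)=\sum_{s<L}m(s),\qquad -\infty<L\le\infty.
\]
Section \ref{s:maslov} restates this in the symplectic language of \cite{BCJLMS} and is not used elsewhere. The instability of pulses is proved in Section \ref{s:pulse}, by an argument that can be read directly after Section \ref{s:form}.

\section{The quadratic form: A variational description of the eigenvalues}\label{s:form}

Define
\[
Q(u)=\int_\R\big(\langle Du',u'\rangle+\langle Vu,u\rangle\big)\,dx,
\qquad X_s=\{u\in H^1(\R):u=0\text{ on }[s,\infty)\},
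\]
with $X_\infty=H^1(\R)$. Each $H_s$ is a bounded symmetric perturbation of the Dirichlet operator $-D\partial_x^2$. It is therefore selfadjoint and bounded below by $-\|V\|_\infty$. Once functions on $(-\infty,s)$ are extended by zero, its quadratic form is $Q$ with domain $X_s$. For $k\ge1$ and $s\in(-\infty,\infty]$ we set
\begin{equation}\label{minmax}
\mu_k(s)=\inf_{\substack{E\subset X_s\\ \dim E=k}}\ \max_{\substack{u\in E\\ \|u\|=1}}Q(u),
\end{equation}
where $E$ ranges over linear subspaces. We quote two textbook facts.

\begin{theorem}[{\cite[\S XIII.4]{RS}, \cite[\S4.5]{Da}}]\label{t:std}
Let $T$ be selfadjoint and bounded below on an infinite-dimensional Hilbert space.
\begin{itemize}
\item[(i)] \emph{(Weyl)} If $K$ is bounded, symmetric, and compact on $\dom(T)$ with the graph norm, then $\Spe(T+K)=\Spe(T)$.
\item[(ii)] \emph{(Min--max)} Define $\mu_1\le\mu_2\le\cdots$ from the form of $T$ as in \eqref{minmax}. If $\Spe(T)\subset(0,\infty)$, then the spectrum of $T$ in $(-\infty,0]$ consists of a finite number $N$ of eigenvalues, counted with multiplicity. They are $\mu_1,\dots,\mu_N$, and $\mu_k>0$ for $k>N$.
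\end{itemize}
\end{theorem}

Let $K$ be multiplication by $(c+\|V\|_\infty)\mathbf 1_{[-R,R]}$. It is compact on $\dom(H_s)$ by Rellich's theorem, and $H_s+K\ge c$ by \eqref{cR}. Hence $\Spe(H_s)\subset[c,\infty)$, and for all $s\in(-\infty,\infty]$,
\begin{equation}\label{counts}
\mo(H_s)=\#\{k:\mu_k(s)<0\}<\infty,\qquad \dim\ker H_s=\#\{k:\mu_k(s)=0\}.
\end{equation}

To connect this with conjugate points, note that every solution of \eqref{ode} satisfies
\begin{equation}\label{parts}
\langle Du',u'\rangle+\langle(V-\lambda)u,u\rangle=\langle Du',u\rangle'.
\end{equation}

\begin{lemma}\label{l:decay}
Let $\lambda\le0$ and $s\in\R$. A solution of \eqref{ode} belongs to $Y_\lambda$ if and only if its restriction belongs to $H^2(-\infty,s)$. In particular, $m(s)=\dim\ker H_s$.
\end{lemma}

\begin{proof}
If $u\in H^2(-\infty,s)$, then $u$ and $u'$ tend to zero at $-\infty$. Conversely, let $u\in Y_\lambda$. Integrating \eqref{parts} over $(r,-R)$ and letting $r\to-\infty$ gives
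\[
\int_{-\infty}^{-R}\big(\langle Du',u'\rangle+c|u|^2\big)\,dx\le\langle Du'(-R),u(-R)\rangle .
\]
Thus $u$, $u'$ and $u''=D^{-1}(V-\lambda)u$ are square integrable near $-\infty$.
\end{proof}

\section{Counting eigenvalues for $H_L$ and $H$ via the min--max principle}\label{s:count}

The next theorem contains both the half-line count \cite[Theorem 3.1(v)]{BCJLMS} and the whole-line result \cite[Theorem 4.1]{BCJLMS}.

\begin{theorem}\label{t:count}
For every $L\in(-\infty,\infty]$,
\begin{equation}\label{main}
\mo(H_L)=\sum_{s<L}m(s).
\end{equation}
In particular, there are finitely many conjugate points, and their total multiplicity is $\mo(H)$. Moreover, there is $L_\infty\in\R$ such that, for $L_\infty<L<\infty$, the point $L$ is not conjugate, $H_L$ is invertible, and $\mo(H_L)=\mo(H)$.
\end{theorem}

The proof rests on two properties of the functions $\mu_k$.

\begin{lemma}\label{l:cont}
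Each $\mu_k$ is nonincreasing and continuous on $(-\infty,\infty]$, and $\mu_k(s)\ge c$ for $s\le-R$.
\end{lemma}

\begin{proof}
The spaces $X_s$ increase with $s$, so $\mu_k$ is nonincreasing. The lower bound follows from \eqref{cR}. The shift $u\mapsto u(\cdot-h)$ maps $X_s$ onto $X_{s+h}$, and preserves both $\|u\|$ and $\int\langle Du',u'\rangle\,dx$. Therefore
\begin{equation}\label{shift}
|\mu_k(s+h)-\mu_k(s)|\le\|V(\cdot+h)-V\|_\infty,
\end{equation}
which tends to zero with $h$ because $V$ is uniformly continuous.

For continuity at $\infty$, take a $k$-dimensional space $E\subset H^1(\R)$ and approximate a basis of $E$ in $H^1$ by compactly supported functions. Their span lies in $X_s$ for large $s$. The Gram matrices of $Q$ and of $\|\cdot\|^2$ converge, and hence so does the maximum in \eqref{minmax}. This gives $\lim_{s\to\infty}\mu_k(s)\le\mu_k(\infty)$, and monotonicity gives the opposite inequality.
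\end{proof}

\begin{lemma}\label{l:strict}
If $\mu_k(s)=0$ and $s<t\le\infty$, then $\mu_k(t)<0$.
\end{lemma}

\begin{proof}
Suppose not, so that $\mo(H_t)<k$. The first $k$ eigenfunctions of $H_s$ span a $k$-dimensional subspace of $X_s\subset X_t$ on which $Q\le0$. It contains some $u\ne0$ orthogonal to every eigenfunction of $H_t$ with negative eigenvalue. The spectral measure of $u$ with respect to $H_t$ is then supported in $[0,\infty)$ and has first moment $Q(u)\le0$, so $u\in\ker H_t$. Thus $u$ solves $-Du''+Vu=0$ on $(-\infty,t)$ and vanishes on $(s,t)$. Uniqueness for the initial value problem gives $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
If $\mu_k(L)<0$, then $\mu_k$ has a zero in $(-\infty,L)$, by Lemma \ref{l:cont} and the intermediate value theorem. By Lemma \ref{l:strict}, $\mu_k$ has at most one zero, and a zero in $(-\infty,L)$ forces $\mu_k(L)<0$. Using \eqref{counts} and Lemma \ref{l:decay}, we conclude that
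\[
\mo(H_L)=\#\{k:\mu_k(L)<0\}=\#\{(k,s):s<L,\ \mu_k(s)=0\}=\sum_{s<L}m(s).
\]

Since $\mo(H)$ is finite, the case $L=\infty$ shows that all conjugate points lie below some $L_\infty\in\R$. For $L_\infty<L<\infty$, formula \eqref{main} gives $\mo(H_L)=\mo(H)$. Also $\ker H_L=\{0\}$ and $0\notin\Spe(H_L)$, so $H_L$ is invertible.
\end{proof}

\begin{remark}
The proof also covers the operators $-(D(x)u')'+Vu$ of \cite[Remark 1.2]{BCJLMS}, where $D(x)\ge\alpha I>0$ is continuous and symmetric, with limits at $\pm\infty$. One replaces the condition $u\in H^2$ by $u,Du'\in H^1$, and the only estimate that changes is \eqref{shift}. With $C=\|V\|_\infty+1$ we have $Q(u)+C\|u\|^2\ge\alpha\|u'\|^2+\|u\|^2$. The shift therefore gives
\[
\mu_k(s+h)+C\le\big(1+\alpha^{-1}\|D(\cdot+h)-D\|_\infty+\|V(\cdot+h)-V\|_\infty\big)\big(\mu_k(s)+C\big),
\]
and the same bound with $s$ and $s+h$ exchanged. Continuity of $\mu_k$ follows.
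\end{remark}

\section{Recovering the Maslov index}\label{s:maslov}

The remaining parts of \cite[Theorem 3.1]{BCJLMS} identify the two sides of \eqref{main} with Maslov indices. We derive them for completeness. The two crossing forms below are the ones computed in \cite{BCJLMS}, but dichotomies and homotopy invariance are again unnecessary.

On $\R^n\times\R^n$ let $\omega(p,q)=\langle p_2,q_1\rangle-\langle p_1,q_2\rangle$ and $\cD=\{0\}\times\R^n$. A Lagrangian plane is an $n$-dimensional subspace on which $\omega$ vanishes. A $C^1$ path $\ell(t)$, $a\le t\le b$, of such planes has a \emph{crossing} at $t_0$ if $\ell(t_0)\cap\cD\ne\{0\}$. The \emph{crossing form} on this intersection is $p(t_0)\mapsto\omega(p(t_0),\dot p(t_0))$, where $p(t)\in\ell(t)$ is any $C^1$ curve through the given vector \cite{RoS}. If all crossing forms are positive definite, then the Maslov index, in the convention of \cite[Definition 2.1]{BCJLMS}, is $\sum_{a<t\le b}\dim(\ell(t)\cap\cD)$. The reversed path has the opposite index.

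For $\lambda\le0$ and $s\in\R$ put
\[
\ell(\lambda,s)=\{(u(s),Du'(s)):u\in Y_\lambda\}.
\]
Let $\ell(\lambda,-\infty)$ be the corresponding plane for the constant potential $V_-$, which does not depend on $s$.

\begin{proposition}\label{p:maslov}
Let $L\in\R$ and $\lambda_\infty>\|V\|_\infty$. Then $\ell$ is a continuous family of Lagrangian planes on $[-\lambda_\infty,0]\times[-\infty,L]$, and is $C^1$ for $s>-\infty$. Let $A_1,\dots,A_4$ be its Maslov indices along the sides $s=-\infty$, $\lambda=0$, $s=L$ and $\lambda=-\lambda_\infty$, oriented counterclockwise. Then $A_1=A_4=0$ and
\[
A_2=\sum_{s\le L}m(s)=\mo(H_L)+\dim\ker H_L=-A_3 .
\]
In particular, the four indices sum to zero, and $A_2=\mo(H)$ for large $L$.
\end{proposition}

\begin{proof}
For $-\infty<s\le-R$ let $W=V(\cdot+s)-\lambda$ on $(-\infty,0]$, and for $s=-\infty$ let $W=V_--\lambda$. Since $W\ge cI$, the Dirichlet operator $-D\partial_x^2+W$ is invertible. Hence
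\[
T\colon H^2(-\infty,0)\to L^2(-\infty,0)\times\R^n,\qquad Tu=(-Du''+Wu,\ u(0)),
\]
is an isomorphism. In operator norm, $T$ and therefore $T^{-1}$ are continuous in $(\lambda,s)$ and smooth in $\lambda$. By Lemma \ref{l:decay},
\[
\ell(\lambda,s)=\{(b,Du'(0)):b\in\R^n,\ u=T^{-1}(0,b)\}.
\]
So for $s\in[-\infty,-R]$ these planes are $n$-dimensional, transverse to $\cD$, continuous in $(\lambda,s)$ and smooth in $\lambda$. Solving \eqref{ode} from $x=-R$ shows that $\ell$ is $n$-dimensional and $C^1$ for all finite $s$. The planes are Lagrangian because, for $u,v\in Y_\lambda$, the function $\langle Du',v\rangle-\langle u,Dv'\rangle$ is constant and tends to zero at $-\infty$.

There are no crossings on the side $s=-\infty$, by transversality. For finite $s$, Lemma \ref{l:decay} identifies $\ell(\lambda,s)\cap\cD$ with $\ker(H_s-\lambda)$, so there are none on the side $\lambda=-\lambda_\infty$ either.

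Now let $u\in Y_\lambda$ be nonzero, with $u(s)=0$. The crossing form in the $s$-direction is $\langle Du'(s),u'(s)\rangle>0$. For the $\lambda$-direction, use $T^{-1}$ to extend $u$ to a family of solutions that is smooth in $\lambda$ with values in $H^2(-\infty,s)$. Its derivative satisfies $-D\dot u''+(V-\lambda)\dot u=u$, so
\[
\big(\langle Du',\dot u\rangle-\langle u,D\dot u'\rangle\big)'=|u|^2,
\]
and the crossing form is $\int_{-\infty}^s|u|^2\,dx>0$. Thus $A_2=\sum_{s\le L}m(s)$ and $-A_3=\mo(H_L)+\dim\ker H_L$. These agree by Theorem \ref{t:count} and Lemma \ref{l:decay}.
\end{proof}

\section{Instability of symmetric pulse solutions}\label{s:pulse}

We return to \eqref{RD} and assume, as in \cite{BCJLMS}, that $\nabla F(0)=0$ and that $\nabla^2F(0)$ is negative definite. A \emph{pulse} is a nonzero solution $\varphi\in H^2(\R)$ of
\begin{equation}\label{steady}
D\varphi''+\nabla F(\varphi)=0.
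\end{equation}
Such a solution is $C^3$, and $\varphi$, $\varphi'$ and $\varphi''$ tend to zero at $\pm\infty$. Hence $V=-\nabla^2F(\varphi)$ satisfies Hypothesis \ref{h:V}, and the linearization about $\varphi$ is $-H$. Differentiating \eqref{steady} shows that $w=\varphi'$ is a nonzero $H^1$ solution of \eqref{ode} with $\lambda=0$.

The uniqueness assumption of \cite{BCJLMS} is the following.

\begin{hypothesis}\label{h:unique}
Every nonzero solution of \eqref{steady} that tends to zero at $\pm\infty$, together with its derivative, is a translate of $\varphi$.
\end{hypothesis}

We can now prove the main theorem of \cite{BCJLMS}.

\begin{theorem}\label{t:pulse}
Let $\varphi$ be a pulse that satisfies Hypothesis \ref{h:unique} or, more generally, is even about some point. Then $H$ has a negative eigenvalue, so $\varphi$ is unstable.
\end{theorem}

\begin{proof}
As observed in \cite{BCJLMS}, Hypothesis \ref{h:unique} applied to the solution $\varphi(-x)$ gives $\varphi(-x)=\varphi(x+2x_0)$ for some $x_0$, so $\varphi$ is even about $x_0$. We may take $x_0=0$. Then $V$ is even and $w(0)=0$. Since $w$ is a nonzero solution of \eqref{ode}, we have $b:=w'(0)\ne0$. For $\varepsilon>0$ define $v_\varepsilon\in H^1(\R)$ by
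\[
v_\varepsilon(x)=w\big(\max\{|x|,\varepsilon\}\big).
\]
This function is even, and constant on $[-\varepsilon,\varepsilon]$. Integrating \eqref{parts} over $(\varepsilon,\infty)$, and using $w(\varepsilon)=\varepsilon b+o(\varepsilon)$ and $w'(\varepsilon)=b+o(1)$, we find
\[
Q(v_\varepsilon)=-2\langle Dw'(\varepsilon),w(\varepsilon)\rangle+\int_{-\varepsilon}^{\varepsilon}\langle V(x)w(\varepsilon),w(\varepsilon)\rangle\,dx
=-2\varepsilon\langle Db,b\rangle+o(\varepsilon).
\]
This is negative for small $\varepsilon$. Hence $\mu_1(\infty)<0$, and $\mo(H)\ge1$ by \eqref{counts}.
\end{proof}

\begin{remark}
For any pulse, each zero of $\varphi'$ is a conjugate point. Theorem \ref{t:count} therefore gives the bound $\mo(H)\ge\#\{x:\varphi'(x)=0\}$ noted in \cite{YX}. By Proposition \ref{p:maslov}, the Maslov index $A_2$ of an even pulse is positive for large $L$.
\end{remark}

\begin{remark}
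Some assumption on the pulse is necessary when $n>1$. Take $n=2$ and $D=I$, and use polar coordinates $(r,\theta)$ centered at $(-1,0)$, so that the origin is $r=1$, $\theta=0$. Choose a smooth $F$ with
\[
-F=\frac{2\sin^2(\theta/2)}{r^2}+\frac{(r-1)^2}{2}\qquad\text{for }r\ge\tfrac12 .
\]
Then $\nabla F(0)=0$ and $\nabla^2F(0)=-I$. Let $\varphi$ be the curve $r=1$, $\theta=4\arctan e^x$, on which $\theta'=2\sin(\theta/2)$. If $v\in C_c^\infty(\R)$ and $t$ is small, the angle of $u=\varphi+tv$ still runs from $0$ to $2\pi$. Completing the square, in the manner of Bogomolny \cite{Bo}, gives
\[
\int_\R\Big(\tfrac12|u'|^2-F(u)\Big)dx\ \ge\ \int_\R\Big(\frac{r^2\theta'^2}{2}+\frac{2\sin^2(\theta/2)}{r^2}\Big)dx\ \ge\ \int_\R2\theta'\sin(\theta/2)\,dx=8,
\]
with equality at $t=0$. The first variation vanishes, so $\varphi$ is a pulse. The second variation $Q(v)$ is nonnegative, so $\Sp(H)\subset[0,\infty)$.
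\end{remark}

\end{document}
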